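\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\lcproj}{\mathfrak{L}}
\newcommand{\dd}{\mathrm{d}}

\title{Short Proofs for Sequential Testing of Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a stream of i.i.d.\ observations in $\R^d$, how can one gather evidence that their density is not log-concave? Gangrade, Rinaldo and Ramdas proved that test supermartingales cannot do so, since no nontrivial one exists even for the smaller null of all Gaussians. Their proof develops the geometry of closed fork-convex hulls. We give a proof of about ten lines. A Gaussian observation can be revealed gradually, so that its conditional law is Gaussian at every stage, and the theorem then follows from L\'evy's upward theorem. The argument treats martingales and supermartingales together, and does not use nonnegativity. We also give a short proof of the companion positive result, that universal inference is consistent for log-concavity. This proof uses neither bracketing entropy nor the convergence theory of the log-concave maximum likelihood estimator, and it improves the constant $1/25$ in the regret condition to any constant below $1$.
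\end{abstract}

\section{Introduction}

Log-concavity is one of the standard shape constraints in density estimation. It covers many familiar parametric families, and it admits a maximum likelihood estimator (MLE) with no tuning parameters \cite{CS10,DSS11}. Dunn et al.~\cite{DGWR21} showed how to test this constraint on a sample of fixed size, using the universal inference method of Wasserman et al.~\cite{WRB20}.

Gangrade, Rinaldo and Ramdas \cite{GRR23} studied the sequential problem, and reached two conclusions: test supermartingales are powerless, and the universal inference e-process is consistent. This paper gives short, self-contained proofs of both. We first fix notation, and then describe each result alongside the earlier work on it.

\subsection{Problem setup and background}

\noindent\emph{Spaces and measures.} Let $X_1,X_2,\dots$ be the coordinate maps on $(\R^d)^{\mathbb N}$, and write $X_1^t=(X_1,\dots,X_t)$. The filtration is always the natural one, $\mathscr F_t=\sigma(X_1^t)$, with $\mathscr F_0$ trivial. For a law $P$ on $\R^d$, we write $P^t$ and $P^\infty$ for its products. The standard Gaussian law is $\Gamma=\N(0,I)$. We write $\mathcal G$ for the nondegenerate Gaussian laws and $\lc\supset\mathcal G$ for the laws with log-concave densities, and we identify a law with its density when convenient. The null hypothesis is that the data have law $P^\infty$ for some $P\in\lc$.

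\paragraph{Test supermartingales and e-processes.} Supermartingales are, as usual, adapted and integrable.

\begin{defi}
For a class $\mathcal P$ of laws on $\R^d$, a \emph{$\mathcal P^\infty$-NSM} is a nonnegative process that is a supermartingale under $P^\infty$ for every $P\in\mathcal P$. A \emph{$\mathcal P^\infty$-NM} is defined likewise, with martingales. An \emph{e-process} for $\mathcal P^\infty$ is a nonnegative adapted process whose expectation at every stopping time is at most one under each such $P^\infty$.
\end{defi}

An NSM started at one is called a test supermartingale, and is an e-process. Rejecting when an e-process first reaches $1/\alpha$ gives a test of level $\alpha$. The test is consistent against an alternative if it rejects almost surely under it.

\subsection{Why Test Supermartingales Fail}

Our main subject is the following result \cite[Thm.~1]{GRR23}.

\begin{theorem*}\emph{(Informal)} A $\mathcal G^\infty$-NSM can never increase, and a $\mathcal G^\infty$-NM can never move. The same therefore holds for $\lc^\infty$.
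\end{theorem*}

Results of this kind begin with Ramdas et al.~\cite{RRLK22}, who treated exchangeable binary sequences using the notion of fork-convexity. Henzi and Law \cite{HL24} prove one for the null of independence. For Gaussians, the only proof we know of is the original one. It shows that the NSM property passes to closed fork-convex hulls. Three structural lemmas, together with the $L_1$-density of Gaussian mixtures, then place every independent sequence with densities in the hull of $\mathcal G^\infty$. Finally, a lemma on approximation by rectangles produces such a sequence that violates the NSM property. A remark in \cite{GRR23} suggests that Gaussians of small variance might be used directly, while cautioning that this need not be shorter.

The proof in \S\ref{sec:trivial} does use Gaussians of small variance, but obtains them as conditional laws of a single standard Gaussian. Martingale convergence then replaces all of the steps above. The device of gradual revelation is borrowed: it is the Gaussian case of Eldan's stochastic localisation \cite{Eld13}, and it also underlies Doob's proof of posterior consistency \cite{Doo49}.

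\subsection{Why Universal Likelihood Ratios Succeed}

The universal likelihood ratio (ULR) divides the likelihood of a sequential density estimator by the largest log-concave likelihood. The second result of \cite{GRR23} is that it has power whenever the estimator predicts well enough.

\begin{theorem*}\emph{(Informal)} The ULR test is consistent against any density whose distance from log-concavity exceeds the estimator's average regret.
\end{theorem*}

The original proof combines three results: the convergence of the log-concave MLE \cite{CS10}, a bracketing lemma built on it \cite{DGWR21}, and the likelihood ratio inequality of Wong and Shen \cite{WS95}. In \S\ref{sec:ulr} we instead compute the limit of the maximised log-likelihood directly. This limit is not new, since it follows from a continuity theorem of D\"umbgen, Samworth and Schuhmacher \cite[Thm.~2.15]{DSS11}. That theorem contains the whole difficulty, so we do not invoke it.

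Our plan is to bound the density below on a ball and then make its logarithm Lipschitz. This plan comes from \cite{DSS11} and from Barber and Samworth \cite{BS21}, and we simplify both steps. The ball comes from one application of concavity, rather than from covariance estimates for log-concave laws. The Lipschitz approximation is a convolution, which remains a density, so there is no normalising constant to estimate.

\paragraph{Summary of Contributions.} Theorem~\ref{thm:trivial} proves the nonexistence theorem \cite[Thm.~1]{GRR23} in full, and extends it to signed processes. Theorem~\ref{thm:ulr} proves the consistency theorem \cite[Thm.~10]{GRR23} in full, with a better constant. The finite-sample bounds on rejection times in \cite{GRR23}, and its description of fork-convex hulls, are separate results that we neither use nor reprove.

\section{Definitions, and Two Classical Facts}

\paragraph{Log-concave densities.} A function $f$ is log-concave if $\log f$ is a concave function with values in $[-\infty,\infty)$. Let $\mathcal D_1$ be the set of laws with a density $p$ such that $\E\|X\|<\infty$ and $\E\max(0,\log p(X))<\infty$. For $p\in\mathcal D_1$, put
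\[ \kappa(p):=\inf_{f\in\lc}\KL(p\|f). \]
The infimum is attained at the log-concave projection $\lcproj_p$ \cite{CS10,DSS11}. We need this only because $\lcproj_p$ appears in the statement of the consistency theorem.

We use the Hellinger distance $d_H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. The inequality $-\log u\ge 2(1-\sqrt u)$ gives $\KL(p\|q)\ge d_H^2(p,q)$. The other common normalisations of $d_H$ are smaller, so our result holds for them too.

\paragraph{Tools.} Beyond Fubini's theorem and the strong law of large numbers, each proof uses one classical fact.
\begin{itemize}
\item \emph{L\'evy's upward theorem} \cite[\S14.2]{Wil91}. If $\{\mathscr H_n\}$ is a filtration, and $\xi$ is integrable and $\sigma(\bigcup_n\mathscr H_n)$-measurable, then $\E[\xi\mid\mathscr H_n]\to\xi$ almost surely.
\item \emph{Pr\'ekopa's theorem} \cite{Pre73}. If $F(x,w)$ is jointly log-concave and integrable in $w$ for each $x$, then $x\mapsto\int F(x,w)\,\dd w$ is log-concave.
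\end{itemize}

\section{Every Gaussian Supermartingale Is Trivial}\label{sec:trivial}

We use the notion of triviality from \cite{GRR23}.

\begin{defi}
A supermartingale $\{M_t\}$ is \emph{trivial} if $\Gamma^\infty(\exists t:M_t>M_{t-1})=0$. A martingale is trivial if $\Gamma^\infty(\exists t:M_t\ne M_{t-1})=0$.
\end{defi}

\begin{theorem}\label{thm:trivial}
Let $\{M_t\}$ be a supermartingale (respectively, a martingale) under $\N(a,2^{-n}I)^\infty$ for every $a\in\R^d$ and every integer $n\ge0$. Then $\{M_t\}$ is trivial. In particular, all $\mathcal G^\infty$-NSMs, $\mathcal G^\infty$-NMs, $\lc^\infty$-NSMs and $\lc^\infty$-NMs are trivial.
\end{theorem}

\noindent\emph{Intuition behind the proof.} Think of $M_t$ as a gambler's wealth, and reveal the next observation in small independent Gaussian pieces. After any finite number of pieces, the observation is still conditionally Gaussian, so the gambler still expects no gain. In the limit the observation is known, and so the gambler has made no gain.

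\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Fix $t\ge1$, and write $M_{t-1}=g(X_1^{t-1})$ and $M_t=f(X_1^{t-1},X_t)$ with $f,g$ Borel. Nondegenerate Gaussians have the same null sets, so the supermartingale property says that for each $a$ and $n$,
\begin{equation}\label{eq:onestep}
\int f(x,y)\,\N(a,2^{-n}I)(\dd y)\le g(x)\qquad\text{for $\Gamma^{t-1}$-almost every }x.
\end{equation}
Take $U\sim\Gamma^{t-1}$ and $Z_1,Z_2,\ldots\sim\Gamma$, all independent, and set
\[ S_n:=\sum_{k=1}^n2^{-k/2}Z_k,\qquad Y:=\lim_{n\to\infty}S_n,\qquad \mathscr H_n:=\sigma(U,Z_1,\dots,Z_n). \]
Then $(U,Y)\sim\Gamma^t$, so $f(U,Y)$ is integrable, and the law of $Y$ given $\mathscr H_n$ is $\N(S_n,2^{-n}I)$. Since $S_n$ is independent of $U$, Fubini's theorem lets us substitute $(x,a)=(U,S_n)$ in \eqref{eq:onestep}. This gives
\begin{equation}\label{eq:reveal}
\E[f(U,Y)\mid\mathscr H_n]\le g(U)\qquad\text{almost surely.}
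\end{equation}
By L\'evy's upward theorem, the left side converges almost surely to $f(U,Y)$. Hence $f(U,Y)\le g(U)$ almost surely, which says that $\Gamma^\infty(M_t>M_{t-1})=0$. For a martingale, \eqref{eq:onestep} and \eqref{eq:reveal} are equalities, and we get $\Gamma^\infty(M_t\ne M_{t-1})=0$. A union bound over $t$ finishes the proof.
\end{proof}

\noindent\emph{Remark (convex domains).} The proof also gives the variant in \cite[App.~A]{GRR23} for log-concave laws on a bounded convex set $K$ of positive volume. Condition $Y$, and each of the $t-1$ components of $U$, to lie in $K$. Then $U$ remains independent of $\{Z_k\}$, and the law of $Y$ given $\mathscr H_n$ is $\N(S_n,2^{-n}I)$ conditioned on $K$. These conditioned Gaussians are log-concave and have the same null sets as $\mathrm{Unif}(K)$, so the argument is unchanged.

\medskip
\noindent\emph{Remark (small variances are needed).} If the null contains only laws $\N(a,vI)$ with $v\ge v_0>0$, then some ball $B$ has mass at most $1/2$ under all of them. The process $2^t\mathbf 1\{X_1,\dots,X_t\in B\}$ is then a nontrivial test supermartingale.

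\section{The Universal Likelihood Ratio E-Process Is Consistent}\label{sec:ulr}

\begin{defi}
Let $\mathscr E$ be a sequence of estimators, producing a density $\hat q_t$ from $X_1^t$ for each $t\ge0$. The \emph{ULR process} and the \emph{regret} against a density $p$ are
\[ R_t:=\frac{\prod_{s\le t}\hat q_{s-1}(X_s)}{\sup_{f\in\lc}\prod_{s\le t}f(X_s)},\qquad \rho_t:=\sum_{s\le t}\log\frac{p(X_s)}{\hat q_{s-1}(X_s)}. \]
The class $\mathcal Q(\mathscr E;c)$ consists of those $p\in\mathcal D_1$ for which $\limsup_t\rho_t/t\le c\,d_H^2(p,\lcproj_p)$ holds $P^\infty$-almost surely.
\end{defi}

Under any $f\in\lc$, the process $R_t$ is dominated by the test supermartingale $\prod_{s\le t}\hat q_{s-1}(X_s)/f(X_s)$. It is therefore an e-process \cite{WRB20}. As in \cite{GRR23}, we split it as
\[ \log R_t=\sigma_t-\rho_t,\qquad \sigma_t:=\inf_{f\in\lc}\sum_{s\le t}\log\frac{p(X_s)}{f(X_s)}. \]

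\begin{theorem}\label{thm:ulr}
For every $p\in\mathcal D_1$, we have $\sigma_t/t\to\kappa(p)$ almost surely under $P^\infty$. Consequently, if $c<1$ and $p\in\mathcal Q(\mathscr E;c)\setminus\lc$, then $P^\infty(R_t\to\infty)=1$, and the ULR test is consistent against $p$.
\end{theorem}

For comparison, \cite[Thm.~10]{GRR23} states the second claim for some $c>1/25$, and the argument there gives $c<1/25$.

\subsection{Reduction to Lipschitz Log-Densities}

Write $P_t$ for the empirical law of $X_1^t$, and $Q\varphi$ for $\int\varphi\,\dd Q$. We need to bound $P_t\log f$ from above, uniformly over $f\in\lc$. We do this with three lemmas, all proved in \S\ref{app:lemmas}. The first says that a concave function is at least its sample average on a ball of fixed size.

\begin{lemma}\label{lem:ball}
Let $P$ have a density. There is an $r>0$ such that, almost surely, the following holds for all large $t$: every concave $\varphi:\R^d\to[-\infty,\infty)$ satisfies $\varphi\ge P_t\varphi$ on some ball of radius $r$.
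\end{lemma}

Such a ball lets us smooth a log-concave density at little cost in likelihood.

\begin{lemma}\label{lem:smooth}
For $r>0$ and $\lambda\in(0,1)$, there is a constant $C=C(r,\lambda,d)$ with the following property. If $f\in\lc$, $\ell\in\R$, and $\log f\ge\ell$ on a ball of radius $r$, then there is a $g\in\lc$ such that $\log g$ is $C$-Lipschitz on $\R^d$ and
\[ \log g\ge(1-\lambda)\log f+\lambda\ell+(d+1)\log(1-\lambda). \]
\end{lemma}

The last lemma is the classical uniform law of large numbers for Lipschitz functions.

\begin{lemma}\label{lem:lip}
If $\E\|X\|<\infty$, then $W_t:=\sup\{|P_t\psi-P\psi|:\psi\text{ is $1$-Lipschitz}\}\to0$ almost surely.
\end{lemma}

\subsection{Proof of Consistency}

\begin{proof}[Proof of Theorem~\ref{thm:ulr}]
Let $\Lambda(Q):=\sup_{f\in\lc}Q\log f$. The quantity $P\log p$ is finite: it is bounded above because $p\in\mathcal D_1$, and it is at least $P\log k>-\infty$ for the density $k(x)\propto e^{-\|x\|}$. Thus
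\[ \kappa(p)=P\log p-\Lambda(P),\qquad \sigma_t/t=P_t\log p-\Lambda(P_t), \]
and by the strong law it suffices to show that $\Lambda(P_t)\to\Lambda(P)$.

Applying the strong law to each member of a maximising sequence for $\Lambda(P)$ gives $\liminf_t\Lambda(P_t)\ge\Lambda(P)$. For the reverse bound, fix $\lambda\in(0,1)$, and take $t$ large enough for Lemma~\ref{lem:ball} to apply. Let $f\in\lc$ be any density with $\ell:=P_t\log f>-\infty$. Then $\log f\ge\ell$ on a ball of radius $r$. Averaging the inequality of Lemma~\ref{lem:smooth} over the sample, we obtain
\[ \ell+(d+1)\log(1-\lambda)\le P_t\log g\le P\log g+CW_t\le\Lambda(P)+CW_t. \]
The constant $C$ depends on neither $f$ nor $t$. Taking the supremum over $f$ and using Lemma~\ref{lem:lip} gives
\[ \limsup_t\Lambda(P_t)\le\Lambda(P)-(d+1)\log(1-\lambda). \]
Letting $\lambda\downarrow0$ proves the first claim.

For the second claim, note that $\kappa(p)=\KL(p\|\lcproj_p)\ge d_H^2(p,\lcproj_p)>0$ when $p\notin\lc$. So, almost surely,
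\[ \liminf_t\frac{\log R_t}{t}\ge\kappa(p)-\limsup_t\frac{\rho_t}{t}\ge(1-c)\,d_H^2(p,\lcproj_p)>0.\qedhere \]
\end{proof}

\noindent\emph{On the first $d$ observations.} Section~4 of \cite{GRR23} uses the variant $R_t'=\prod_{d<s\le t}\hat q_{s-1}(X_s)/\hat p_t(X_s)$, where $\hat p_t$ is the log-concave MLE of $X_1^t$. Since $\hat p_t\in\lc$, we have $\log R'_t\ge\sigma'_t-\rho_t+\rho_d$, where $\sigma'_t$ is the analogue of $\sigma_t$ for the sample $X_{d+1},\dots,X_t$. Now $\sigma'_t/t\to\kappa(p)$ by Theorem~\ref{thm:ulr}, and $\rho_d>-\infty$ almost surely. The second claim therefore holds for $R'_t$ as well.

\section{Discussion}

The proof of Theorem~\ref{thm:trivial} uses two properties of the null. Its laws share their null sets, and an observation from one of them can be revealed gradually with all conditional laws staying in the null. It would be interesting to know which other families admit such a revelation.

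Theorem~\ref{thm:ulr} shows that, when the regret is sublinear, $\log R_t/t$ converges to the Kullback--Leibler distance from log-concavity. Our argument controls the error through $W_t$, which is too crude to recover the finite-sample exponents of \cite[Thm.~14]{GRR23}. We do not know a comparably short proof of those bounds.

\begin{thebibliography}{DGWR21}

\bibitem[BS21]{BS21} R.~F. Barber and R.~J. Samworth. Local continuity of log-concave projection, with applications to estimation under model misspecification. \emph{Bernoulli} 27 (2021). arXiv:2002.06117.

\bibitem[CS10]{CS10} M. Cule and R. Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4 (2010), 254--270.

\bibitem[Doo49]{Doo49} J.~L. Doob. Application of the theory of martingales. In \emph{Le Calcul des Probabilit\'es et ses Applications}, CNRS, 1949, 23--27.

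\bibitem[DSS11]{DSS11} L. D\"umbgen, R. Samworth and D. Schuhmacher. Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.} 39 (2011), 702--730.

\bibitem[DGWR21]{DGWR21} R. Dunn, A. Gangrade, L. Wasserman and A. Ramdas. Universal inference meets random projections: a scalable test for log-concavity. arXiv:2111.09254, 2021.

\bibitem[Eld13]{Eld13} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem[GRR23]{GRR23} A. Gangrade, A. Rinaldo and A. Ramdas. A sequential test for log-concavity. arXiv:2301.03542, 2023.

\bibitem[HL24]{HL24} A. Henzi and M. Law. A rank-based sequential test of independence. \emph{Biometrika} 111 (2024). arXiv:2305.13818.

\bibitem[Pr\'e73]{Pre73} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

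\bibitem[RRLK22]{RRLK22} A. Ramdas, J. Ruf, M. Larsson and W.~M. Koolen. Testing exchangeability: fork-convexity, supermartingales and e-processes. \emph{Internat. J. Approx. Reason.} 141 (2022), 83--109.

\bibitem[WRB20]{WRB20} L. Wasserman, A. Ramdas and S. Balakrishnan. Universal inference. \emph{Proc. Natl. Acad. Sci. USA} 117 (2020), 16880--16890.

\bibitem[Wil91]{Wil91} D. Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\bibitem[WS95]{WS95} W.~H. Wong and X. Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23 (1995), 339--362.

\end{thebibliography}

\appendix

\section{Proofs of the Lemmas Underlying Consistency}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Since $P$ has a density, its support contains affinely independent points $z_0,\dots,z_d$. Let $B$ be a closed ball, of radius $b>0$, in the interior of their convex hull. Barycentric coordinates vary continuously with the vertices, so there are open sets $A_i\ni z_i$ such that $B\subset\operatorname{conv}\{x_0,\dots,x_d\}$ whenever $x_i\in A_i$ for all $i$. Put $\delta:=\frac12\min_iP(A_i)>0$. By the strong law, almost surely $P_t(A_i)\ge\delta$ for all $i$ and all large $t$.

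Fix such a $t$ and a concave $\varphi$. Let $x_*$ maximise $\varphi$ among all sample points, and let $x_i$ maximise it among the sample points in $A_i$. All sample points have $\varphi\le\varphi(x_*)$, and at least a fraction $\delta$ of them have $\varphi\le\varphi(x_i)$. Hence
\[ P_t\varphi\le(1-\delta)\varphi(x_*)+\delta\varphi(x_i)\le\varphi\big((1-\delta)x_*+\delta x_i\big),\qquad i=0,\dots,d. \]
The convex set $\{\varphi\ge P_t\varphi\}$ thus contains these $d+1$ points. It therefore contains $(1-\delta)x_*+\delta B$, which is a ball of radius $r:=\delta b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Choose $a$ so large that the density $k(w)\propto e^{-a\|w\|}$ gives mass at least $1-\lambda$ to $\{\|w\|<r\}$. Let $m$ be the centre of the ball on which $\log f\ge\ell$, and define
\[ g(x):=(1-\lambda)^d\int f\big((1-\lambda)x+\lambda(m+w)\big)\,k(w)\,\dd w. \]
Since $k$ is bounded and positive, $0<g<\infty$ everywhere. By Fubini's theorem $\int g=1$, and by Pr\'ekopa's theorem $g$ is log-concave.

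After a change of variables, shifting $x$ by $u$ amounts to shifting the argument of $k$ by $-(1-\lambda)u/\lambda$. This changes $k$ by a factor of at most $e^{a\|u\|/\lambda}$, so $\log g$ is Lipschitz with constant $C:=a/\lambda$.

Finally, for $\|w\|<r$, log-concavity gives $f((1-\lambda)x+\lambda(m+w))\ge f(x)^{1-\lambda}e^{\lambda\ell}$. Integrating over these $w$ yields $g(x)\ge(1-\lambda)^{d+1}f(x)^{1-\lambda}e^{\lambda\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
We may take $\psi(0)=0$, so that $|\psi(x)|\le\|x\|$. For an integer $n\ge1$, partition $\{\|x\|\le n\}$ into finitely many Borel sets $B_j$ of diameter at most $1/n$, and let $h_n(x):=\|x\|\mathbf 1\{\|x\|>n\}$. Replacing $\psi$ on each $B_j$ by one of its values there gives
\[ W_t\le\frac2n+n\sum_j|P_t(B_j)-P(B_j)|+P_th_n+Ph_n. \]
By the strong law, $\limsup_tW_t\le2/n+2Ph_n$ almost surely. This bound tends to zero as $n\to\infty$.
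\end{proof}

\end{document}
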